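\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\Autz}{\mathrm{Aut}^0}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\PSL}{\mathsf{PSL}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\PSp}{\mathsf{PSp}}
\newcommand{\SO}{\mathsf{SO}}
\newcommand{\PSO}{\mathsf{PSO}}
\newcommand{\Spin}{\mathsf{Spin}}

\begin{document}

\title[Automorphisms of wonderful varieties: a short proof]{A short proof of Pezzini's theorem on automorphisms of wonderful varieties}
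\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14J50, 14L30, 14M17, 14M27}

\begin{abstract}
Pezzini computed the connected automorphism group of every wonderful variety, and the invariants of the variety under that group, using the classification of wonderful varieties of rank $2$. We give a short proof in which this classification is replaced by one inequality between spherical roots.
\end{abstract}

\maketitle

\section{Introduction}
The identity component $\Autz(X)$ of the automorphism group of a complex projective variety $X$ is an algebraic group. When a connected reductive group $G$ acts on $X$ with a dense orbit, one can ask how far $G$ is from filling up $\Autz(X)$.

Demazure answered this question for smooth complete toric varieties \cite{De70} and for flag varieties \cite{De77}. Bien and Brion \cite{BB96} described the vector fields on regular varieties, which include both classes. For a \emph{wonderful variety} $X$, Brion \cite{Br07} proved that $\Autz(X)$ is semisimple, and he characterized the $G$-stable divisors that it preserves, called \emph{fixed}.

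Pezzini \cite{Pe09} then listed all wonderful varieties for which $\Autz(X)$ is larger than the image of $G$, and computed this group and the invariants of $X$ under its action. His theorem is the basis for the treatment of regular varieties in \cite{Pe15}; see \cite{BHK26, CR26} for recent work on automorphisms of toroidal varieties. Its proof goes through Wasserman's tables of wonderful varieties of rank $2$ \cite{Wa96} three times (Propositions 3.3.1, 3.5.1 and 3.6.1 of \cite{Pe09}), and it follows parabolic inductions separately in each rank. We know of no other proof.

Here we prove the theorem without these tables, and without Losev's uniqueness theorem \cite{Lo09}. The spherical root $\gamma$ of a non-fixed divisor is a dominant weight, while $(\gamma,\sigma)\leq 0$ for every other spherical root $\sigma$. Hence \emph{every simple root in the support of $\sigma$ is orthogonal to $\gamma$}. This leaves only two possibilities for $\gamma$ on an indecomposable variety of rank at least $2$, and it treats all such varieties at once, cuspidal or not. The group is then obtained from a single statement: restriction to the intersection $Y$ of the fixed divisors is always an isogeny $\Autz(X)\to\Autz(Y)$.

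Like \cite{Pe09}, we use the theorems of Brion and Demazure, the classification in rank $1$, and the basic properties of colors. The inequality between spherical roots is due to Brion \cite{Br90} (see also Knop \cite{Kn94}). The dominance of $\gamma$ is in \cite[Theorem 2.2.3]{Br07}, whose proof already compares dominant weights with spherical roots. The idea of applying Demazure's theorem to the closed orbit is Pezzini's, and he also used $Y$ to identify the group in the exceptional cases.

\section{Invariants of wonderful varieties}
\subsection{Definitions}
Let $G$ be a connected semisimple group over $\C$, with opposite Borel subgroups $B$ and $B^-$, maximal torus $T=B\cap B^-$ and set of simple roots $S$. Weights are those of the simply connected cover of $G$, and $(\,,\,)$ is the Killing scalar product. A \emph{component} of a set of simple roots is a connected component of its Dynkin diagram. The simple roots $\alpha_i$ and fundamental weights $\omega_i$ of a component are numbered as in Bourbaki.

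\begin{definition}
A smooth irreducible projective $G$-variety $X$ is \emph{wonderful} of \emph{rank} $r$ if it has $r$ smooth $G$-stable prime divisors, the \emph{boundary divisors}, which meet transversally and whose partial intersections are non-empty and are exactly the $G$-orbit closures.
\end{definition}

We recall the invariants of such an $X$, following \cite{Lu01} and \cite[\S\S2.1, 2.2]{Br07}. Let $Z$ be the closed orbit and $z\in Z$ the unique point of $X$ fixed by $B^-$. The weights of $T$ on the normal lines to the boundary divisors at $z$ are the \emph{spherical roots}. They form a set $\Sigma=\Sigma(G,X)$ with $r$ elements, and $X^\sigma$ denotes the divisor giving $\sigma$. Each $\sigma\in\Sigma$ is a non-zero combination of simple roots with non-negative coefficients. The simple roots that occur form its \emph{support} $\supp\sigma$.

The $B$-stable prime divisors other than the boundary divisors are the \emph{colors}. Their classes form a basis of $\Pic(X)$, each color is base point free, and the sum of all colors is ample. The pairing of colors with spherical roots is given by
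\begin{equation}\label{eq:pic}
[X^\sigma]=\sum_D\langle D,\sigma\rangle[D]\quad\text{in }\Pic(X).
\end{equation}
A simple root \emph{moves} a color if the corresponding minimal parabolic subgroup containing $B$ does not stabilize it. Every color is moved by some simple root. The simple roots moving no color form the set $S^p=S^p(G,X)$, which is also the set of simple roots of the parabolic subgroup $G_z$. The colors moved by elements of $\Sigma\cap S$ form the set $\A=\A(G,X)$. The triple $(S^p,\Sigma,\A)$, with the pairing between $\A$ and $\Sigma$, is the \emph{spherical system} of $X$. We say that two distinct spherical roots \emph{share a color} if both are simple roots and some color is moved by both.

An intersection of boundary divisors is wonderful, with the same $S^p$. Its spherical roots are those of the divisors not containing it.

\subsection{Colors and spherical roots}
We use three known results.

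\begin{proposition}[\cite{Lu97, Lu01}, {\cite[\S\S2, 5, 6]{Kn14}}]\label{prop:colors}
Regard colors and coroots as functions on $\Sigma$.
\begin{enumerate}
\item The elements of $S^p$ are orthogonal to $\Sigma$. An element $\alpha\in\Sigma\cap S$ moves two colors; both have value $1$ on $\alpha$, and their sum is $\alpha^\vee$. Any other simple root $\alpha$ moves one color, equal to $\alpha^\vee$ or $\frac12\alpha^\vee$.
\item If distinct simple roots $\alpha,\beta$ move the same color, then either both lie in $\Sigma$, or $\alpha+\beta$ is proportional to a spherical root.
\item If $D\in\A$, $\sigma\in\Sigma$ and $\langle D,\sigma\rangle>0$, then $\sigma$ is a simple root and moves $D$.
\end{enumerate}
\end{proposition}

Luna first derived part (3) from the tables in rank $2$. The proof in \cite{Kn14} does not depend on them.

\begin{proposition}[\cite{Br90, Kn94}]\label{prop:obtuse}
The set $\Sigma$ is a base of a root system for the product $(\,,\,)$. In particular $(\sigma,\tau)\leq0$ for distinct $\sigma,\tau\in\Sigma$.
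\end{proposition}

Each $\sigma\in\Sigma$ is the spherical root of a subvariety of rank $1$ with the same $S^p$. The classification in rank $1$ (\cite{Ah83, HS82, Br89}; see also \cite[Table 1]{Wa96} and \cite[\S1.1.6]{BL11}) therefore gives the following.

\begin{theorem}\label{thm:rankone}
Every spherical root $\sigma$ of a wonderful variety appears in Table~\ref{table}. If $\alpha\in\supp\sigma$ is orthogonal to $\sigma$, then $\alpha\in S^p$, except possibly when
\begin{enumerate}
\item[(b)] $\supp\sigma$ has type $\mathsf B_n$ with $n\geq3$, $\sigma=\omega_1$ and $\alpha=\alpha_n$;
\item[(c)] $\supp\sigma$ has type $\mathsf C_n$ with $n\geq2$, $\sigma=\omega_2$ and $\alpha=\alpha_1$.
\end{enumerate}
A wonderful $G$-variety of rank $1$ is determined by its spherical root and $S^p$.
\end{theorem}

\begin{table}[ht]
\[
\begin{array}{l|l||l|l}
\supp\sigma & \sigma & X & \Autz(X)\\ \hline
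\mathsf A_1 & \alpha_1;\ 2\alpha_1 & \p^1\times\p^1;\ \p^2 & \PSL_2\times\PSL_2;\ \PSL_3\\
\mathsf A_n\ (n\geq2) & \omega_1+\omega_n & \p^n\times\p^n & \PSL_{n+1}\times\PSL_{n+1}\\
\mathsf B_n\ (n\geq2) & \omega_1;\ 2\omega_1 & Q^{2n};\ \p^{2n} & \PSO_{2n+2};\ \PSL_{2n+1}\\
\mathsf B_3 & \omega_3;\ 2\omega_3 & Q^7;\ \p^7 & \SO_9;\ \PSL_8\\
\mathsf C_n\ (n\geq3) & \omega_2 & \Gr(2,2n) & \PSL_{2n}\\
\mathsf D_n\ (n\geq2) & \omega_1;\ 2\omega_1 & Q^{2n-1};\ \p^{2n-1} & \SO_{2n+1};\ \PSL_{2n}\\
\mathsf F_4 & \omega_4 & \text{Cayley plane} & \text{adjoint }\mathsf E_6\\
\mathsf G_2 & \omega_1;\ 2\omega_1 & Q^6;\ \p^6 & \PSO_8;\ \PSL_7\\
\mathsf G_2 & \alpha_1+\alpha_2 & &
\end{array}
\]
\caption{Spherical roots.}\label{table}
\end{table}

In the table and in (b), (c), the $\omega_i$ are the fundamental weights of the root system generated by $\supp\sigma$. For $\mathsf D_3=\mathsf A_3$ and $\mathsf D_2=\mathsf A_1\times\mathsf A_1$, the symbol $\omega_1$ means the highest weight of the vector representation. So the only spherical roots with disconnected support are $\frac12(\alpha+\alpha')$ and $\alpha+\alpha'$, for orthogonal $\alpha,\alpha'\in S$. The last two columns describe the variety of rank $1$ with $S=\supp\sigma$ and $S^p=S\cap\sigma^\perp$, where $Q^m$ is the smooth quadric of dimension $m$. They serve only to name the groups in rank $1$.

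\subsection{Products and parabolic inductions}
Let $S=S_1\sqcup S_2$ with $S_1\perp S_2$, and let $G_1\times G_2$ be the corresponding decomposition of the simply connected cover of $G$. We say that $X$ \emph{splits} along this partition if $X=X_1\times X_2$ with $X_i$ a wonderful $G_i$-variety. It is \emph{indecomposable} if this only happens when $S_1$ or $S_2$ is empty.

The next criterion is part of Luna's theory \cite{Lu01}. We include a direct proof.

\begin{lemma}\label{lem:split}
Suppose that each spherical root has its support in $S_1$ or in $S_2$, and that no spherical root in $S_1$ shares a color with one in $S_2$. Then $X$ splits along $S_1\sqcup S_2$.
\end{lemma}

\begin{proof}
Let $\{i,j\}=\{1,2\}$. Write $\Sigma_i$ for the spherical roots with support in $S_i$, and $\Delta_i$ for the colors moved by elements of $S_i$. By Proposition~\ref{prop:colors}(2), $\Delta_1$ and $\Delta_2$ are disjoint. Moreover $\Delta_i$ vanishes on $\Sigma_j$. This is clear for multiples of coroots; and the two colors moved by $\alpha\in\Sigma\cap S_i$ are non-positive on $\Sigma_j$ by Proposition~\ref{prop:colors}(3), with sum zero there. By \eqref{eq:pic}, every effective $B$-stable divisor is thus a sum $E_1+E_2$, where $E_i$ is effective, stable under $B$ and $G_j$, and has class in $\Z\Delta_i$.

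Put $L_i=\mathcal O_X(m\sum_{D\in\Delta_i}D)$, with $m$ such that $L_1\otimes L_2$ is very ample, and $V_i=H^0(X,L_i)$. For the divisor of a $B$-eigenvector of $V_i$ we have $[E_j]=0$, so $E_j=0$. Hence $G_j$ fixes all these eigenvectors and acts trivially on $V_i$. For the divisor of a $B$-eigenvector of $H^0(X,L_1\otimes L_2)$ we have $\mathcal O_X(E_i)\cong L_i$. Hence the multiplication $V_1\otimes V_2\to H^0(X,L_1\otimes L_2)$ is surjective.

So $X$ embeds in $\p(V_1^*)\times\p(V_2^*)$ as the closure of a $G_1\times G_2$-orbit, that is, as a product of two orbit closures. Both factors inherit from $X$ the property of being wonderful.
\end{proof}

Suppose that $S'\subseteq S$ contains $S^p$ and the supports of all spherical roots, and let $P\supseteq B^-$ be the parabolic subgroup with simple roots $S'$. By \cite[\S3.4]{Lu01}, $X$ is a \emph{parabolic induction} $G\times_PF$, where $F$ is wonderful under the quotient of $P$ by its radical and has the same spherical system as $X$. We need this only to describe the exceptional varieties, in \ref{ssect:rank2} and in Section~\ref{sect:morphisms}.

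\section{Automorphism groups}
\subsection{Main theorem}
A spherical root $\sigma$, or the divisor $X^\sigma$, is called \emph{fixed} if $\langle D,\sigma\rangle<0$ for some color $D$.

\begin{theorem}[{\cite[\S2.4]{Br07}}]\label{thm:brion}
The group $\Autz(X)$ is semisimple, and $X$ is wonderful under it. The boundary divisors for this action are the fixed ones. Its colors, for a Borel subgroup containing the image of $B$, are those of the $G$-action.
\end{theorem}

For any smooth projective varieties $X_1,X_2$ we have
\begin{equation}\label{eq:kunneth}
\Autz(X_1\times X_2)=\Autz(X_1)\times\Autz(X_2),
\end{equation}
since the two sides have the same Lie algebra by the K\"unneth formula. If $G$ acts faithfully on a wonderful variety, then it is the direct product of its images in the automorphism groups of the indecomposable factors. So $\Autz(X)=G$ holds for $X$ if and only if it holds for every factor, and the main theorem of \cite{Pe09} takes the following form.

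\begin{theorem}[Pezzini]\label{thm:main}
Let $X$ be an indecomposable wonderful variety for a faithful action of $G$. Then $\Autz(X)\neq G$ if and only if one of the following holds.
\begin{enumerate}
\item[(0)] $X$ is one of the three exceptional flag varieties of \ref{ssect:rank0}.
\item[(1)] $X$ has rank $1$, its spherical root has support $S$ (that is, $X$ is cuspidal), and this root is not $\alpha_1+\alpha_2$ in type $\mathsf G_2$.
\item[(B)] $S$ has type $\mathsf B_4$, $S^p=\{\alpha_2,\alpha_3\}$, and
\[
\Sigma=\{\alpha_1+\alpha_2+\alpha_3+\alpha_4,\ \alpha_2+2\alpha_3+3\alpha_4\}.
\]
\item[(C)] $X$ has rank at least $2$, and $S$ has a component of type $\mathsf C_n$, $n\geq2$, with
\[
\alpha_1\notin S^p\quad\text{and}\quad\omega_2=\alpha_1+2\alpha_2+\dots+2\alpha_{n-1}+\alpha_n\in\Sigma.
\]
\end{enumerate}
\end{theorem}

The proof occupies \ref{ssect:rank0}--\ref{ssect:higher}. The group $\Autz(X)$ and the invariants of $X$ under it are given in \ref{ssect:rank0} and \ref{ssect:rank1} for (0) and (1), and in \ref{ssect:group} for (B) and (C). In \ref{ssect:rank2} we recover the five cases of rank $2$ listed in \cite{Pe09}. We denote by $\beta_i$ and $\varpi_i$ the simple roots and fundamental weights of a factor of $\Autz(X)$.

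\subsection{Rank 0}\label{ssect:rank0}
Demazure's theorem \cite{De77} states that a simple adjoint group $G$ is the whole connected automorphism group of $X=G/P$, for $P\neq G$ parabolic, with three exceptions ($n\geq2$):
\[
\begin{array}{l|l|l|l|l}
G & S\setminus S^p & X & \Autz(X) & \text{roots not in }S^p(\Autz(X),X)\\ \hline
\PSp_{2n} & \alpha_1 & \p^{2n-1} & \PSL_{2n} & \beta_1\\
\SO_{2n+1} & \alpha_n & \text{spinor variety} & \PSO_{2n+2} & \beta_{n+1}\\
\mathsf G_2 & \alpha_1 & Q^5 & \SO_7 & \beta_1
\end{array}
\]
This is Theorem~\ref{thm:main} in rank $0$.

For an arbitrary wonderful $X$, the closed orbit $Z$ is a product of flag varieties indexed by the components of $S$. We call a component \emph{exceptional} if its factor is one of the three above. Such a component has at least two elements, and exactly one of them is outside $S^p$. By \eqref{eq:kunneth}, if no component is exceptional then $G\to\Autz(Z)$ is surjective.

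\subsection{Fixed divisors and automorphisms}

\begin{lemma}\label{lem:criterion}
A spherical root $\gamma$ is non-fixed if and only if it is a dominant weight and shares no color with another spherical root.
\end{lemma}

\begin{proof}
We use Proposition~\ref{prop:colors}. On $\Sigma$, each simple coroot is a non-negative combination of colors, so a non-fixed $\gamma$ is dominant. If $\gamma$ shares a color with $\alpha$, then the second color moved by $\alpha$ has value $\langle\alpha^\vee,\gamma\rangle-1<0$ on $\gamma$, so $\gamma$ is fixed.

Conversely, let $\gamma$ be dominant and share no color. The colors outside $\A$ are non-negative on $\gamma$, and so are those moved by $\gamma$ if $\gamma\in S$. The two colors moved by any other $\alpha\in\Sigma\cap S$ are non-positive on $\gamma$, with sum $\langle\alpha^\vee,\gamma\rangle\geq0$. Hence they vanish on $\gamma$.
\end{proof}

If $S_1$ is a union of components of $S$, the \emph{part} of $\sigma\in\Sigma$ in $S_1$ is the sum of the terms of $\sigma$ involving elements of $S_1$. It has the same scalar products with $S_1$ as $\sigma$.

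\begin{lemma}\label{lem:exceptional}
Let $S_1$ be an exceptional component, and $Z_1$ its factor of $Z$. Then either $X$ splits as $Z_1\times X_2$, or $S_1$ is the support of a non-fixed spherical root.
\end{lemma}

\begin{proof}
If no spherical root has support meeting $S_1$, apply Lemma~\ref{lem:split}. Otherwise let $\sigma\in\Sigma$ have non-zero part $\sigma_1$ in $S_1$. As $\sigma_1$ is orthogonal to all elements of $S_1$ but one, it is a positive multiple of a fundamental weight, and its support is $S_1$. Since $|S_1|\geq2$, Table~\ref{table} gives $\sigma=\sigma_1$. So $\sigma$ is dominant and is not a simple root. By Lemma~\ref{lem:criterion} it is non-fixed.
\end{proof}

From now on $A=\Autz(X)$, and $Y$ is the intersection of the fixed divisors ($Y=X$ if there are none). By Theorem~\ref{thm:brion}, $Y$ is the closed $A$-orbit. As a $G$-variety it is wonderful, and its spherical roots are the non-fixed spherical roots of $X$.

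\begin{proposition}\label{prop:isogeny}
The restriction $A\to\Autz(Y)$ is surjective with finite kernel.
\end{proposition}

\begin{proof}
The identity component $K$ of the kernel is normal in $A$, hence semisimple. It acts trivially on $T_zY$, and also on the normal lines at $z$ to the fixed divisors, because it has no non-trivial characters. Being reductive, it acts trivially on $T_zX$, and therefore on $X$. So $K$ is trivial.

Now view $X$ as a wonderful $A$-variety. By Theorem~\ref{thm:brion}, all its spherical roots are then fixed. If $A$ had an exceptional component, with simple factor $A_1$, Lemma~\ref{lem:exceptional} would give a splitting $X=Y_1\times X_2$ in which $A$ acts on $Y_1$ through $A_1$, whose image is smaller than $\Autz(Y_1)$. This contradicts \eqref{eq:kunneth}. So no component is exceptional, and $A\to\Autz(Y)$ is surjective.
\end{proof}

\begin{corollary}\label{cor:fixed}
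Let $X$ be indecomposable of positive rank, with $G$ acting faithfully. Then $A=G$ if and only if all spherical roots are fixed.
\end{corollary}

\begin{proof}
A non-fixed divisor is stable under $G$ but not under $A$. If all spherical roots are fixed, then $Y=Z$, and no component of $S$ is exceptional by Lemma~\ref{lem:exceptional}. Thus $\dim A=\dim\Autz(Z)\leq\dim G$.
\end{proof}

It remains to find the non-fixed spherical roots. Note that the support of a dominant spherical root $\gamma$ is a union of components of $S$: a simple root outside $\supp\gamma$ and adjacent to it would have negative product with $\gamma$.

\subsection{Rank 1}\label{ssect:rank1}
Let $X$ be indecomposable with $\Sigma=\{\gamma\}$. By Lemma~\ref{lem:split}, $\supp\gamma$ meets every component of $S$. So if $\gamma$ is dominant, then $\supp\gamma=S$. Conversely, if $\supp\gamma=S$ then $\gamma$ is dominant unless it is the last entry of Table~\ref{table}. Lemma~\ref{lem:criterion} and Corollary~\ref{cor:fixed} now give Theorem~\ref{thm:main} in rank $1$.

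In case (1), $X=Y$ is a flag variety of $A$, and its invariants under $A$ are those of this flag variety. It is displayed in Table~\ref{table}, unless the root $\alpha$ in (b) or (c) of Theorem~\ref{thm:rankone} lies outside $S^p$. For these two cases we recall the following models (compare \cite[\S3.4]{Pe09}).
\begin{enumerate}
\item[$Y_{\mathrm b}$:] the variety of flags $\ell\subset E$ in the orthogonal space $\C^{2n+1}\oplus\C$, with $\ell$ a line and $E$ in a chosen family of maximal isotropic subspaces. The group $\SO_{2n+1}$ has two orbits, the closed one being given by $\ell\subset\C^{2n+1}$. We have $\Autz(Y_{\mathrm b})=\PSO_{2n+2}$, and $S^p$ for this group is $\{\beta_2,\dots,\beta_n\}$.
\item[$Y_{\mathrm c}$:] the variety of flags $\ell\subset E$ in $\C^{2n}$, with $\ell$ a line and $E$ a plane. The group $\Sp_{2n}$ has two orbits, the closed one being given by the isotropy of $E$. We have $\Autz(Y_{\mathrm c})=\PSL_{2n}$, and $S^p$ for this group is $\{\beta_3,\dots,\beta_{2n-1}\}$.
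\end{enumerate}
The closed orbit is the preimage of a smooth hyperplane section of $Q^{2n}$, respectively $\Gr(2,2n)$. So these varieties are wonderful with spherical root $\omega_1$, respectively $\omega_2$, and their sets $S^p$ are $\{\alpha_2,\dots,\alpha_{n-1}\}$ and $\{\alpha_3,\dots,\alpha_n\}$, as required.

\subsection{Higher rank}\label{ssect:higher}
The roots $\omega_1=\alpha_1+\dots+\alpha_4$ in (B) and $\omega_2$ in (C) are dominant and not simple, so they are non-fixed by Lemma~\ref{lem:criterion}. In view of Corollary~\ref{cor:fixed}, the following converse completes the proof of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:key}
Let $X$ be indecomposable of rank at least $2$, and let $\gamma\in\Sigma$ be non-fixed. Then either {\rm(B)} holds and $\gamma=\omega_1$, or $\gamma$ is the weight $\omega_2$ of a component as in {\rm(C)}. In the second case some other spherical root has support meeting this component, and any such root is $\alpha_1$, $2\alpha_1$, or $\alpha_1+\alpha'$ with $\alpha'$ a simple root in another component.
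\end{proposition}

\begin{proof}
By Lemma~\ref{lem:criterion}, $\gamma$ is dominant and shares no color. So $S_1=\supp\gamma$ is a union of components. Some other spherical root has support meeting $S_1$, for otherwise $X$ would be decomposable by Lemma~\ref{lem:split}. Let $\sigma=\sum c_\alpha\alpha$ be any such root. By Proposition~\ref{prop:obtuse},
\[
0\geq(\gamma,\sigma)=\sum_{\alpha\in S}c_\alpha(\gamma,\alpha),
\]
and no term of the sum is negative. Hence $\supp\sigma$ is orthogonal to $\gamma$.

Let $\sigma_1$ be the part of $\sigma$ in $S_1$. Since $(\sigma_1,\sigma_1)>0$, some $\alpha\in\supp\sigma_1$ has $(\alpha,\sigma)>0$. This $\alpha$ lies in $\supp\gamma$, is orthogonal to $\gamma$, and is not in $S^p$. So $\gamma$ and $\alpha$ are as in (b) or (c) of Theorem~\ref{thm:rankone}, and all other elements of $R=S_1\cap\gamma^\perp$ lie in $S^p$. Thus $\sigma_1$ belongs to the span of $R$ and is orthogonal to $R\setminus\{\alpha\}$. In other words, it is a positive multiple of the fundamental weight of $R$ attached to $\alpha$.

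In case (c), $R=\{\alpha_1\}\cup\{\alpha_3,\dots,\alpha_n\}$ and this weight is $\frac12\alpha_1$. By Table~\ref{table}, $\sigma$ is $\alpha_1$, $2\alpha_1$, $\alpha_1+\alpha'$ or $\frac12(\alpha_1+\alpha')$, with $\alpha'\notin S_1$. The last is not a weight, as $\alpha_2^\vee$ takes the value $-\frac12$ on it.

In case (b), $R=\{\alpha_2,\dots,\alpha_n\}$ has type $\mathsf B_{n-1}$ with $n-1\geq2$, and $\sigma_1$ is a multiple of its last fundamental weight. By Table~\ref{table}, $n-1=3$ and $\sigma$ is $\alpha_2+2\alpha_3+3\alpha_4$ or half of it. The half is not a weight, as $\alpha_1^\vee$ takes the value $-\frac12$ on it. So $\gamma$ and $\alpha_2+2\alpha_3+3\alpha_4$ are the only spherical roots with support meeting $S_1$. Lemma~\ref{lem:split} gives $S=S_1$, and (B) holds.
\end{proof}

\subsection{The group and its invariants}\label{ssect:group}

\begin{theorem}[Pezzini]\label{thm:group}
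Keep the hypotheses of Theorem~\ref{thm:main}. In case {\rm(B)} we have $G=\SO_9$, $A=\PSO_{10}$ and
\[
S^p(A,X)=\{\beta_2,\beta_3,\beta_4\},\quad\Sigma(A,X)=\{\beta_2+2\beta_3+\beta_4+2\beta_5\},\quad\A(A,X)=\emptyset.
\]
In case {\rm(C)}, let $\mathsf C_{n_1},\dots,\mathsf C_{n_k}$ be the types of all the components satisfying its conditions. Then
\[
G=G'\times\prod_{i=1}^k\PSp_{2n_i},\qquad A=G'\times\prod_{i=1}^k\PSL_{2n_i}.
\]
The spherical system under $A$ is obtained from that under $G$ by the following changes in each of these components. In $S^p$, replace $\alpha_3,\dots,\alpha_{n_i}$ by $\beta_3,\dots,\beta_{2n_i-1}$. In $\Sigma$, delete $\omega_2$ and replace $\alpha_1$ by $\beta_1$ in the remaining roots. The set $\A$ and its values on these roots do not change.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:key} lists the spherical roots of $Y$. In case (B) it gives $Y=Y_{\mathrm b}$ with $n=4$. In case (C), Lemma~\ref{lem:split} shows that $Y$ is the product of $k$ varieties $Y_{\mathrm c}$ and of a flag variety for the remaining components of $S$. None of the latter is exceptional, by Lemma~\ref{lem:exceptional}. Proposition~\ref{prop:isogeny} now shows that the simply connected cover of $A$ arises from that of $G$ by the standard enlargement $\Spin_9\subset\Spin_{10}$, or $\Sp_{2n_i}\subset\SL_{2n_i}$ for all $i$. Also $S^p(A,X)=S^p(A,Y)$ is as stated.

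Take the standard maximal torus and opposite Borel subgroups of $A$, which contain $T$, $B$ and $B^-$. The point $z$ is then the same for both groups. So the spherical root $\tilde\sigma$ of $A$ attached to a fixed divisor $X^\sigma$ restricts to $\sigma$, and it is orthogonal to $S^p(A,X)$. These two properties determine it, because on an enlarged factor the fundamental weights orthogonal to $S^p(A,X)$ restrict as follows:
\[
\text{(B)}\quad\varpi_1\mapsto\omega_1,\ \ \varpi_5\mapsto\omega_4;\qquad\qquad\text{(C)}\quad\varpi_1\mapsto\omega_1,\ \ \varpi_2\mapsto\omega_2.
\]
In case (B), $\sigma=2\omega_4-\omega_1$ lifts to $2\varpi_5-\varpi_1=\beta_2+2\beta_3+\beta_4+2\beta_5$. In case (C), the part of $\sigma$ in an enlarged component is an integer multiple of $\alpha_1=2\omega_1-\omega_2$, which lifts to $\beta_1$. This gives $\Sigma(A,X)$.

The colors are the same for both groups, and $\langle D,\tilde\sigma\rangle=\langle D,\sigma\rangle$ by \eqref{eq:pic}. By Proposition~\ref{prop:colors}(1), $\A$ consists of the colors that are positive on some element of $\Sigma\cap S$. The elements of $\Sigma\cap S$ are fixed, and $\tilde\sigma$ is a simple root exactly when $\sigma$ is. Hence $\A(A,X)=\A(G,X)$.

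Finally, the center of an enlarged factor acts trivially on $Y$. It acts trivially on the normal lines at $z$ too, since the part of each $\tilde\sigma$ in this factor is in the root lattice. Being finite, it acts trivially on $X$. So the enlarged factors are adjoint and are direct factors of $A$, which gives the stated forms of $A$ and $G$.
\end{proof}

\subsection{Rank 2}\label{ssect:rank2}

\begin{corollary}
An indecomposable wonderful variety of rank $2$ with faithful action has $\Autz(X)\neq G$ exactly when it satisfies {\rm(B)}, or when $\Sigma=\{\omega_2,\sigma\}$, with $\omega_2$ the second fundamental weight of a factor $\PSp_{2n}$ ($n\geq2$), and one of the following holds:
\begin{enumerate}
\item $G=\PSL_2\times\PSp_{2n}$ and $\sigma=\alpha'+\alpha_1$, with $\alpha'$ the simple root of $\PSL_2$;
\item $G=\PSp_{2n}$ and $\sigma=2\alpha_1$;
\item $G=\PSp_{2n}$ and $\sigma=\alpha_1$, the two colors in $\A$ vanishing on $\omega_2$;
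\item $G=G'\times\PSp_{2n}$ with $G'$ simple of rank at least $2$, and $X$ is a parabolic induction of the variety in {\rm(1)}.
\end{enumerate}
In each case $X$ is determined by $G$, $S^p$ and $\Sigma$.
\end{corollary}

\begin{proof}
Each of (1)--(4) implies (C), as $\alpha_1$ is not orthogonal to $\sigma$. Conversely, under (C), Proposition~\ref{prop:key} gives the three possible forms of $\sigma$, and by Lemma~\ref{lem:split} every component of $S$ meets the support of $\omega_2$ or of $\sigma$. The values of the colors in (3) were found in the proof of Lemma~\ref{lem:criterion}. If $\sigma=\alpha_1+\alpha'$ and $\{\alpha'\}$ is not a component, then $X$ is induced from a variety with the invariants of (1). For the last assertion, $X$ has rank $1$ under $A$, so it is determined by Theorems~\ref{thm:group} and~\ref{thm:rankone}.
\end{proof}

The cases (1), (2), (3), (B), (4) are, in this order, $\mathbf 1_{\mathit{rk}=2},\dots,\mathbf 5_{\mathit{rk}=2}$ of \cite[Proposition 3.5.1]{Pe09}. In rank at least $3$, condition (C) is that of \cite[Proposition 3.6.1]{Pe09}.

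\section{Morphisms}\label{sect:morphisms}
The proofs above do not depend on this section, which describes the exceptions geometrically.

\subsection{Two fibrations}
By Theorem~\ref{thm:group}, the varieties in (B) and (C) are parabolic inductions under $A$: we may remove $\beta_1$, respectively $\beta_2$, from the simple roots.

In case (B) we get the bundle $\Spin_{10}\times_P\p^7$ over $Q^8$, whose fiber is a projectivized half-spin module of $\Spin_8$. This bundle is indeed wonderful of rank $2$ under $\Spin_9$. There are two orbits on the base, and the stabilizers act on the fiber through $\Spin_8$ and $\Spin_7$, each with a quadric and its complement as orbits.

In case (C) we get a bundle
\[
X=\SL_{2n}\times_PF\longrightarrow\Gr(2,2n),
\]
where $P$ is the stabilizer of a plane and acts on $F$ through the group $\PSL_2$ of projective transformations of that plane. Conversely, let $F$ be any wonderful variety for a group $\PSL_2\times H$. The stabilizer in $\Sp_{2n}$ of any plane, isotropic or not, maps onto $\PSL_2$. So this bundle is wonderful under $\Sp_{2n}\times H$. Its boundary divisors are those induced from $F$ and the preimage of the isotropic Grassmannian, which $\SL_{2n}$ moves. The fibers $F=\p^3$, $\p^2$ and $\p^1\times\p^1$ give cases (1), (2) and (3) of \ref{ssect:rank2}. This construction takes the place of the subdivision into three families in \cite[\S3.6]{Pe09}.

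\subsection{Positive colors}
A color is \emph{positive} if it is non-negative on all spherical roots. Theorem 4.2.1 in the arXiv version of \cite{Pe09} proposes a reformulation of Theorem~\ref{thm:main}, according to which every indecomposable $X$ of rank at least $2$ with $\Autz(X)\neq G$ has a positive color. We have not reproved it, because it fails in the following example.

Take for $F$ the wonderful compactification of $(\PSL_2)^3/\mathrm{diag}(\PSL_2)$. Its spherical roots are the three simple roots, and its three colors take on them the values $(1,1,-1)$, $(1,-1,1)$ and $(-1,1,1)$. The associated bundle $X$ over $\Gr(2,2n)$ is indecomposable of rank $4$ under $G=\PSp_{2n}\times\PSL_2\times\PSL_2$, and $\Autz(X)\neq G$. It has one further color, moved by $\alpha_2$, whose value on the spherical root $\alpha_1$ is $-1$. So no color of $X$ is positive. This does not affect Theorem~\ref{thm:main}: the variety falls under (C).

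\end{document}
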